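\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\newtheorem{remk}[thrm]{Remark}
\newtheorem{exmpl}[thrm]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp growth of dimension for sums of invariant sets on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_1,S_2,\dots$ be closed subsets of the circle, invariant under multiplication by an integer $p\ge2$, with Hausdorff dimensions $d_1,d_2,\dots$. Lindenstrauss, Meiri and Peres proved that the dimension of $S_1+\dots+S_n$ tends to $1$ when $\sum d_i/|\log d_i|$ diverges, and asked whether this condition is sharp. The question is answered affirmatively for every $p$: each sequence for which the series converges is realized by sets whose sums have dimensions bounded away from $1$. For prime $p$, the least dimension of the sum of one arbitrary invariant set and any number of small ones is also determined, up to an error which vanishes with the largest of the small dimensions. In that limit the sum has full dimension as soon as the series reaches $(p-1)/(2\log p)$. No such finite threshold exists for convolutions of invariant measures.
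\end{abstract}

\section{Introduction}

Sums of fractal sets arise in additive combinatorics, in harmonic analysis and in the ergodic theory of expanding maps. A recurring theme is that some form of invariance forces the dimension to grow under addition (see \cite{HochmanSurvey} for an introduction).

Fix an integer $p\ge2$, and let $\sigma x:=px$ on $\T:=\mathbb R/\Z$. By an \emph{invariant set} we mean a nonempty closed $S\subset\T$ with $\sigma S\subset S$. Roughly speaking, such a set is obtained by forbidding certain words in the base $p$ expansion. For any $A\subset\T$, let $N_k(A)$ be the number of intervals $[jp^{-k},(j+1)p^{-k})$ which meet $A$. Furstenberg \cite[Proposition III.1]{Furstenberg} showed that the Hausdorff dimension of an invariant set is
\begin{equation}\label{Box}
\dim S=\lim_{k\to\infty}\frac1k\log_pN_k(S),
\end{equation}
and that this is also the topological entropy of $\sigma$ on $S$. Here and below, all entropies are taken in base $p$. A sum of invariant sets is invariant, and (\ref{Box}) gives
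\begin{equation}\label{Trivial}
\dim S\le\dim(S+T)\le\dim S+\dim T.
\end{equation}

For general compact sets, the dimensions of iterated sums need not grow at all \cite{SS}. For two sets invariant under multiplicatively independent integers, the dimension of the sum is as large as it can be \cite{HS}. For a common base $p$, the basic result is due to Lindenstrauss, Meiri and Peres \cite{LMP}: if the $S_i$ are invariant sets with dimensions $d_i\in(0,1)$, then
\begin{equation}\label{LMP}
\sum_{i=1}^\infty\frac{d_i}{|\log d_i|}=\infty\quad\Longrightarrow\quad\lim_{n\to\infty}\dim(S_1+\dots+S_n)=1.
\end{equation}
They deduced it from the analogous theorem for the entropy of convolutions of ergodic invariant measures, and showed that for measures the divergence of the series cannot be weakened. For sets, they could produce examples only when the sum of the series is small enough. They asked whether, for \emph{every} sequence $d_i\in(0,1)$ with a convergent series, there exist invariant sets such that
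\begin{equation}\label{Question}
\dim S_i=d_i\quad(i\ge1),\qquad \lim_{n\to\infty}\dim(S_1+\dots+S_n)<1.
\end{equation}
To our knowledge this has remained open. Hochman's inverse theorem \cite{Hochman} yields growth of entropy in a much wider setting, but it does not address this borderline.

In this paper we prove (\ref{Question}), and we locate the point at which small and large values of the series begin to behave differently. For $b\ge0$, let
\[
\Phi(b):=\max\Big\{H(\pi):\ \pi\text{ a probability on }\{0,\dots,p-1\},\ \sum_jj\pi(j)\le b\Big\},
\]
where $H(\pi):=-\sum_j\pi(j)\log_p\pi(j)$. This is the Besicovitch--Eggleston dimension \cite{Besicovitch,Eggleston} of the numbers whose average digit is at most $b$. The function $\Phi$ is continuous and concave. It increases strictly from $0$ to $1$ on $[0,b_*]$, where
\[
b_*:=\frac{p-1}2,
\]
and it equals $1$ afterwards. Its inverse $\beta:[0,1]\to[0,b_*]$ satisfies
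\begin{equation}\label{Asympt}
\Phi(b)\sim b\log_p\frac1b\quad(b\to0),\qquad \beta(d)\sim\frac{d\log p}{|\log d|}\quad(d\to0).
\end{equation}
These elementary facts are checked in the Appendix. Thus the series in (\ref{LMP}) converges exactly when $\sum\beta(d_i)$ does.

Our first result, Theorem \ref{ThmA}, states that in the convergent case, for any $m\ge0$ and $\varepsilon>0$, the sets can be chosen so that
\begin{equation}\label{MainA}
1-\dim(S_1+\dots+S_n)\ge\Big(1-\Phi\Big(\sum_{i>m}\beta(d_i)\Big)\Big)\prod_{i\le m}(1-d_i)-\varepsilon\qquad\text{for all }n.
\end{equation}
The right-hand side is positive for large $m$ and small $\varepsilon$, which gives (\ref{Question}). The construction combines sparse digits, which underlie the examples of \cite{LMP}, with long blocks of zeros, a familiar device for sumsets (see e.g.\ \cite{SS}).

One would like to know whether the gap in (\ref{MainA}) can be bounded below in terms of $B:=\sum\beta(d_i)$ alone, as it can for the extremal measures of \cite{LMP}. For prime $p$, this is possible if and only if $B<b_*$. Indeed, our second result, Theorem \ref{ThmB}, provides for each $\varepsilon>0$ a $\delta>0$ such that
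\begin{equation}\label{MainB}
\dim(S_1+\dots+S_n)\ge\Phi\Big(\sum_{i\le n}\beta(d_i)\Big)-\varepsilon
\end{equation}
for all $n$ and all invariant sets with $\dim S_i\ge d_i$, where $0<d_i\le\delta$. The case $m=0$ of (\ref{MainA}) shows that $\Phi$ cannot be replaced by a larger function. The theorem also allows one more summand, of arbitrary dimension, and it remains sharp in that form.

The bound (\ref{MainB}) cannot be obtained by convolving invariant measures. We choose instead the digits of the summands in a dependent way, one position at a time, much as in Marton's coupling method \cite{Marton}. At a given position, each small set offers a rare opportunity to change the digit of the sum. These opportunities are coordinated so as to increase the entropy as fast as possible. The difficulty is that coordination might, in the long run, synchronize the summands and leave many positions with no opportunities. We exclude this by a variance inequality which is preserved for all time.

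Section \ref{Application} illustrates the results. Section \ref{Constructions} contains the proof of (\ref{MainA}). The coupling for a single digit is built in Section \ref{Couplings} and iterated in Section \ref{Lower}, and its optimality is shown in Section \ref{Optimality}. We stress that the constructions are valid for all $p\ge2$, whereas the lower bounds are proved for prime $p$ only.

\section{An application: the number of summands needed to reach a given dimension}\label{Application}

Let $p$ be prime and $0<d,D<1$. Denote by $n(d,D)$ the least $n$ such that the sum of any $n$ invariant sets of dimension at least $d$ has dimension at least $D$. Our results give its exact asymptotic behavior:
\begin{equation}\label{Number}
n(d,D)\sim\frac{\beta(D)}{\log p}\cdot\frac{|\log d|}{d},\qquad d\to0.
\end{equation}
To see this, fix $0<b<\beta(D)<b'$. If $d$ is small and $n\beta(d)\ge b'$, then (\ref{MainB}) with $\varepsilon=\Phi(b')-D$ shows that $n$ summands suffice. If $n\beta(d)\le b$, then Lemma \ref{Sparse} below gives a set of dimension $d$ whose $n$-fold sum has dimension less than $D$. Hence $n(d,D)\beta(d)\to\beta(D)$, which is (\ref{Number}). Since a single set was used, the same formula holds if all the summands are required to be equal.

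The coefficient in (\ref{Number}) stays bounded as $D\to1$. Let us compare this with convolutions, using the example of \cite{LMP}. Let $\mu_b$ be the law of $\sum_{j\ge1}\xi_jp^{-j}$, where the $\xi_j$ are independent Bernoulli variables of mean $b$. Its entropy is asymptotic to $\Phi(b)$ as $b\to0$, and $|\widehat{\mu_b}(1)-1|\le2\pi b$. For fixed $B$ and $n=\lfloor B/b\rfloor$, we get
\[
\liminf_{b\to0}\big|\widehat{\mu_b^{*n}}(1)\big|\ge e^{-2\pi B}>0.
\]
Entropy is upper semicontinuous, and Lebesgue measure is the only invariant measure of entropy $1$. Therefore the entropy of $\mu_b^{*n}$ stays away from $1$, however large $B$ is. By contrast, the dimensions of sumsets tend to $1$ as soon as $B\ge b_*$.

\section{Constructions of small sumsets}\label{Constructions}

Throughout this section, $p\ge2$ is arbitrary. We begin with a family of invariant sets whose dimension can be tuned exactly. Fix $L\ge1$, two nonempty sets of words $\W_0,\W_1\subset\{0,\dots,p-1\}^L$, and $\theta\in[0,1]$. For $\rho\in\mathbb R$ and $j\ge1$, put
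\[
\chi_j(\rho):=\lfloor j\theta+\rho\rfloor-\lfloor(j-1)\theta+\rho\rfloor\in\{0,1\}.
\]
The sum of any $l$ consecutive $\chi_j$ differs from $\theta l$ by less than $1$. Moreover, $(\chi_1,\dots,\chi_m)$ takes at most $m+1$ values, since it is a right-continuous $1$-periodic function of $\rho$ which can jump only at $\rho\equiv-j\theta$, $0\le j\le m$.

Call a sequence of digits \emph{admissible} if it is a concatenation $w_1w_2\cdots$ with $w_j\in\W_{\chi_j(\rho)}$ for some $\rho$ and all $j$. Admissibility is preserved when the first word is removed, or when a suitable word is placed in front. Take all shifts of admissible sequences, form their closure in the product topology, and let $S(\W_0,\W_1,\theta)$ be the set of points having an expansion in this closure. It is closed, and $\sigma$ maps it onto itself. For $r=0,1$, let $E_r$ be the set of points having an expansion which begins with a word of $\W_r$.

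\begin{lmma}\label{Blocks}
The set $S:=S(\W_0,\W_1,\theta)$ satisfies
\begin{equation}\label{DimBlock}
\dim S=\frac{\theta\log_p|\W_1|+(1-\theta)\log_p|\W_0|}{L},
\end{equation}
and, for every invariant set $A$,
\begin{equation}\label{SumBlock}
\dim(S+A)\le\frac{\theta\log_pN_L(E_1+A)+(1-\theta)\log_pN_L(E_0+A)}{L}.
\end{equation}
\end{lmma}

\begin{proof}
Each $x\in S$ has an expansion whose first $mL$ digits agree with those of an admissible sequence shifted by $l$ places, for some $0\le l<L$. These digits consist of the words $w_2,\dots,w_m$ and of $L$ further digits. There are at most $L(m+1)$ choices for $l$ and $(\chi_1,\dots,\chi_m)$. The number of such strings is therefore at most
\begin{equation}\label{Count}
L(m+1)\,p^L\,|\W_1|^{\theta m+1}|\W_0|^{(1-\theta)m+1}.
\end{equation}
Fixing $\rho$ and $l=0$ shows that it is at least $|\W_1|^{\theta m-1}|\W_0|^{(1-\theta)m-1}$. It differs from $N_{mL}(S)$ by a factor of at most $2$, and so (\ref{Box}) gives (\ref{DimBlock}).

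Now let $z=x+y$ with $y\in A$. For $2\le j\le m$, we have $\sigma^{(j-1)L-l}x\in E_{\chi_j}$, and hence $\sigma^{(j-1)L-l}z\in E_{\chi_j}+A$. Thus the $L$ digits of $z$ in the positions of $w_j$ can take at most $N_L(E_{\chi_j}+A)$ values. It follows that $N_{mL}(S+A)$ is bounded by (\ref{Count}) with each $|\W_r|$ replaced by $N_L(E_r+A)$. This proves (\ref{SumBlock}).
\end{proof}

Let $\W(b,k)$ be the set of words of length $k$ with digit sum at most $bk$. For $b>0$, we have (see the Appendix)
\begin{equation}\label{Words}
|\W(b,k)|\le p^{k\Phi(b)},\qquad\lim_{k\to\infty}\frac1k\log_p|\W(b,k)|=\Phi(b).
\end{equation}
Suppose that, for $1\le i\le n$, every point of $A_i\subset\T$ has an expansion beginning with a word of $\W(c_i,k)$. Then
\begin{equation}\label{DigitSum}
N_k(A_1+\dots+A_n)\le(n+1)\,p^{k\Phi(c_1+\dots+c_n)}.
\end{equation}
Indeed, write $x_i\in A_i$ as $p^{-k}(X_i+t_i)$, where $t_i\in[0,1]$ and the integer $X_i$ has digit sum at most $c_ik$. Carries can only decrease a digit sum, so the residue of $\sum X_i$ modulo $p^k$ has digit sum at most $k\sum c_i$. Since $0\le\sum t_i\le n$, (\ref{DigitSum}) follows from (\ref{Words}).

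We say that an invariant set is \emph{$b$-sparse} if, for some constant $C$, each of its points has an expansion whose first $k$ digits have sum at most $bk+C$, for all $k$.

\begin{lmma}\label{Sparse}
For $0<d<1$ and $b>\beta(d)$, there is a $b$-sparse invariant set of dimension $d$. If each $S_i$ is $b_i$-sparse, then $\dim(S_1+\dots+S_n)\le\Phi(b_1+\dots+b_n)$.
\end{lmma}

\begin{proof}
Since $\Phi(b)>d$, by (\ref{Words}) there is an $L$ with $|\W(b,L)|>p^{dL}$. Take $\W_1=\W(b,L)$, and let $\W_0$ consist of the zero word alone. By (\ref{DimBlock}), a suitable $\theta$ gives dimension exactly $d$. Any $k$ consecutive positions meet at most $k/L+2$ of the words $w_j$, so the set is $b$-sparse. The second assertion follows from (\ref{DigitSum}), (\ref{Box}) and the continuity of $\Phi$.
\end{proof}

\begin{lmma}\label{Long}
Let $A$ be an invariant set, $0<d<1$ and $\varepsilon>0$. There is an invariant set $S$ of dimension $d$ such that
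\[
1-\dim(S+A)\ge(1-d)(1-\dim A)-\varepsilon.
\]
\end{lmma}

\begin{proof}
Let $\W_1$ contain all words of length $L$, let $\W_0$ consist of the zero word, and take $\theta=d$. Then $\dim S=d$ for every $L$. As $E_0=[0,p^{-L}]$, we have $N_L(E_0+A)\le2N_L(A)$, and (\ref{SumBlock}) gives
\[
\dim(S+A)\le d+(1-d)\frac{\log_p(2N_L(A))}{L}.
\]
The right-hand side tends to $d+(1-d)\dim A$ as $L\to\infty$.
\end{proof}

We can now answer the question (\ref{Question}).

\begin{thrm}\label{ThmA}
Let $p\ge2$, and let $d_i\in(0,1)$ satisfy $\sum_id_i/|\log d_i|<\infty$. For every integer $m\ge0$ and every $\varepsilon>0$, there are closed sets $S_i\subset\T$, with $\sigma S_i=S_i$ and $\dim S_i=d_i$, for which (\ref{MainA}) holds. In particular, the sets can be chosen so that
\[
\sup_n\dim(S_1+\dots+S_n)<1.
\]
\end{thrm}

\begin{proof}
The hypothesis forces $d_i\to0$, and hence $\sum\beta(d_i)<\infty$ by (\ref{Asympt}). Choose summable numbers $b_i>\beta(d_i)$, $i>m$, with
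\[
\Phi\Big(\sum_{i>m}b_i\Big)\le\Phi\Big(\sum_{i>m}\beta(d_i)\Big)+\frac\varepsilon3.
\]
For $i>m$, let $S_i$ be the $b_i$-sparse set of dimension $d_i$ given by Lemma \ref{Sparse}. Next, choose $M>m$ with $\Phi(\sum_{i>M}b_i)\le\varepsilon/3$, and set $A:=S_{m+1}+\dots+S_M$. Then $\dim A\le\Phi(\sum_{i>m}b_i)$.

Apply Lemma \ref{Long} to $A$ to obtain $S_m$, then to $S_m+A$ to obtain $S_{m-1}$, and so on, with errors adding up to at most $\varepsilon/3$. This gives
\[
1-\dim(S_1+\dots+S_M)\ge(1-\dim A)\prod_{i\le m}(1-d_i)-\frac\varepsilon3.
\]
For $n>M$, Lemma \ref{Sparse} yields $\dim(S_{M+1}+\dots+S_n)\le\varepsilon/3$. The second inequality in (\ref{Trivial}) now proves (\ref{MainA}) for $n>M$, and the first one extends it to $n\le M$. For the last assertion, take $m$ with $\sum_{i>m}\beta(d_i)<b_*$, and then take $\varepsilon$ small.
\end{proof}

\begin{remk}\hfill
\begin{enumerate}
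\item[(i)] Together with (\ref{LMP}), the theorem shows that sets as in (\ref{Question}) exist if and only if $\sum d_i/|\log d_i|<\infty$.
\item[(ii)] The order of the choices matters. The blocks of zeros of $S_1,\dots,S_m$ can be adapted to only finitely many of the other sets. However, the gap which they create does not depend on their lengths. This is what allows $M$ to be chosen first, and the summands beyond $M$ to be handled by (\ref{Trivial}).
\end{enumerate}
\end{remk}

\section{Couplings of rare digits}\label{Couplings}

In this section and the next, $p$ is prime and $\Z_p:=\Z/p\Z$. For $0<b<b_*$, the maximum defining $\Phi(b)$ is attained at the law $\gamma_\lambda(j)\propto p^{-\lambda j}$, $0\le j<p$, where $\lambda=\Phi'(b)>0$. We shall often use that $\Phi(b+c)\le\Phi(b)+\Phi(c)$, by concavity.

The first lemma says that a law of low entropy drops steeply somewhere, in any prescribed direction.

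\begin{lmma}\label{Drop}
Let $0<b<b_*$ and $\lambda=\Phi'(b)$. Let $\pi$ be a probability on $\Z_p$ with $H(\pi)<\Phi(b)$, and let $a\in\Z_p\setminus\{0\}$. Then there is a $u\in\Z_p$ such that
\[
\pi(u)\ge p^{-1-\lambda p},\qquad\pi(u+a)\le p^{-\lambda}\pi(u).
\]
\end{lmma}

\begin{proof}
List the values of $\pi$ as $v_0\ge\dots\ge v_{p-1}$. Suppose that $v_{j+1}\ge p^{-\lambda}v_j$ for all $j$. Then $v_j/\gamma_\lambda(j)$ is nondecreasing, so that $\sum_{j\le r}v_j\le\sum_{j\le r}\gamma_\lambda(j)$ for every $r$. Thus $\gamma_\lambda$ majorizes $\pi$, and the Schur concavity of entropy gives $H(\pi)\ge\Phi(b)$, a contradiction.

Let $r\le p-2$ be the first index with $v_{r+1}<p^{-\lambda}v_r$. Then $v_r\ge p^{-\lambda r}v_0\ge p^{-1-\lambda p}$. The residues carrying $v_0,\dots,v_r$ form a proper nonempty subset of $\Z_p$. Since $a$ generates $\Z_p$, this subset contains a $u$ for which $u+a$ lies outside it. Then $\pi(u)\ge v_r$ and $\pi(u+a)\le v_{r+1}$.
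\end{proof}

\begin{prop}\label{Coupling}
For every $\eta>0$ there are $\kappa_0\in(0,1/2]$ and $K\ge1$, depending only on $p$ and $\eta$, with the following property. Given a probability $\pi$ on $\Z_p$, numbers $q_1,\dots,q_n\in[0,\kappa_0]$ and residues $a_1,\dots,a_n\in\Z_p\setminus\{0\}$, there are random variables $U\in\Z_p$ and $\xi_1,\dots,\xi_n\in\{0,1\}$ such that $U$ has law $\pi$, $\E\xi_i=q_i$, and
\begin{align}
H\Big(U+\sum_ia_i\xi_i\Big)&\ge\Phi\Big(\beta(H(\pi))+\sum_iq_i\Big)-\eta,\label{Ent}\\
\Var\Big(\sum_ic_i\xi_i\Big)&\le K\sum_ic_i^2\Var\xi_i\qquad\text{for all }c_1,\dots,c_n\in\mathbb R.\label{VarOne}
\end{align}
Their joint law can be chosen as a Borel function of the data.
\end{prop}

\begin{proof}
Choose $\tau\in(0,b_*)$ with $\Phi(\tau)+\tau b_*\le\eta$, and put $\Lambda:=\Phi'(\tau)$ and $\alpha:=p^{-1-\Lambda p}$. Take $0<\kappa_0\le\min\{\tau,\alpha/2\}$ so small that
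\begin{equation}\label{Kappa}
\frac{1-\kappa_0/\alpha}{1+p^\Lambda\kappa_0/\alpha}\ge p^{-\tau}.
\end{equation}
For $0\le i\le n$, let $t_i:=\tau+\beta(H(\pi))+q_1+\dots+q_i$. We construct the $\xi_i$ in turn, writing $\pi_i$ for the law of $U_i:=U+\sum_{j\le i}a_j\xi_j$.

Call the index $i$ \emph{steered} if $t_{i-1}<b_*$ and $H(\pi_{i-1})<\Phi(t_{i-1})$. The set $J$ of steered indices is not random, and
\begin{equation}\label{Steered}
\sum_{i\in J}q_i\le b_*-\tau+\kappa_0\le b_*.
\end{equation}
If $i\notin J$, take $\xi_i$ of mean $q_i$, independent of $U,\xi_1,\dots,\xi_{i-1}$. If $i\in J$, put $\lambda:=\Phi'(t_{i-1})\le\Lambda$. Let $u$ be the least residue satisfying the conclusion of Lemma \ref{Drop} for $t_{i-1}$, $\pi_{i-1}$ and $a_i$, so that $\pi_{i-1}(u)\ge\alpha$. Given $U,\xi_1,\dots,\xi_{i-1}$, let $\xi_i=1$ with probability
\[
r_i:=\frac{q_i}{\pi_{i-1}(u)}\,{\bf 1}_{\{U_{i-1}=u\}}\le\frac{q_i}{\alpha}\le1.
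\]
In both cases $\E\xi_i=q_i$, and the construction is Borel in the data.

To prove (\ref{Ent}), let $\Delta_i:=\Phi(t_i)-H(\pi_i)$, so that $\Delta_0\le\Phi(\tau)$. If $i\in J$, then $\pi_i$ results from $\pi_{i-1}$ by moving mass $q_i$ from $u$ to $u+a_i$. By Lemma \ref{Drop} and (\ref{Kappa}),
\[
H(\pi_i)-H(\pi_{i-1})=\int_0^{q_i}\log_p\frac{\pi_{i-1}(u)-s}{\pi_{i-1}(u+a_i)+s}\,ds\ge(\lambda-\tau)q_i.
\]
Concavity gives $\Phi(t_i)-\Phi(t_{i-1})\le\lambda q_i$, and so $\Delta_i\le\Delta_{i-1}+\tau q_i$. If $i\notin J$, then $H(\pi_i)\ge H(\pi_{i-1})$ by independence. In that case, either $t_{i-1}\ge b_*$ and $\Delta_i\le\Delta_{i-1}$, or else $H(\pi_{i-1})\ge\Phi(t_{i-1})$ and $\Delta_i\le\Phi(q_i)\le\Phi(\tau)$. By induction and (\ref{Steered}), $\Delta_n\le\Phi(\tau)+\tau b_*\le\eta$, which implies (\ref{Ent}).

To prove (\ref{VarOne}), set $r_i:=q_i$ for $i\notin J$, and write
\[
\sum_ic_i(\xi_i-q_i)=\sum_ic_i(\xi_i-r_i)+\sum_{i\in J}c_i(r_i-q_i).
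\]
The first sum consists of martingale differences, so its second moment is at most $\sum c_i^2q_i$. Since $|r_i-q_i|\le q_i/\alpha$, the Cauchy--Schwarz inequality and (\ref{Steered}) bound the square of the second sum by $\alpha^{-2}b_*\sum c_i^2q_i$. Finally $q_i\le2\Var\xi_i$, and we may take $K=4(1+\alpha^{-2}b_*)$.
\end{proof}

\section{Lower bounds via backward orbits}\label{Lower}

We identify $\T$ with $[0,1)$, so that the preimages of $x$ under $\sigma$ are the points $(x+u)/p$, $u\in\Z_p$. For a $\sigma$-invariant probability $\mu$, let $\pi^\mu_x$ be a Borel version of the conditional law of the first digit of a $\mu$-distributed point, given that its image under $\sigma$ is $x$. If $x$ has law $\mu$ and $u$ is then drawn from $\pi_x^\mu$, the point $(x+u)/p$ again has law $\mu$.

We use two standard facts (see \cite[Chapters 4 and 8]{Walters}). First, the entropy of $\mu$ is
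\begin{equation}\label{Rokhlin}
h(\mu)=\int H(\pi_x^\mu)\,\mu(dx).
\end{equation}
Second, by the variational principle and the upper semicontinuity of entropy, every invariant set $S$ carries an invariant probability $\mu$ with $h(\mu)=\dim S$.

The next lemma extracts from $\pi_x^\mu$ a choice between two digits, one of which is rare. The auxiliary variable $\omega$ carries the rest of the randomness.

\begin{lmma}\label{Rare}
Let $0<\kappa\le1/2$ and $0<\eta<1$. There is a $\delta=\delta(p,\kappa,\eta)\in(0,1)$ with the following property. If $0<d\le\delta$ and $h(\mu)\ge d$, then there are Borel functions $f,a,q$ on $\T\times[0,1]$, with values in $\Z_p$, $\Z_p\setminus\{0\}$ and $[0,\kappa]$ respectively, such that:
\begin{enumerate}
\item[(i)] for every $x$, if $\omega$ is uniform on $[0,1]$ and, given $\omega$, $\xi$ is a Bernoulli variable of mean $q(x,\omega)$, then $f(x,\omega)+a(x,\omega)\xi$ has law $\pi_x^\mu$;
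\item[(ii)] $\bar q:=\iint q(x,\omega)\,d\omega\,\mu(dx)\ge(1-\eta)\beta(d)$.
\end{enumerate}
\end{lmma}

\begin{proof}
Fix $x$. Let $u_0$ be the least residue of maximal $\pi_x^\mu$-mass, and denote this mass by $1-t\ge1/p$. Write $\pi_x^\mu=(1-t)\delta_{u_0}+t\varrho$, where $\varrho$ is a probability with $\varrho(u_0)=0$ (uniform on the other residues if $t=0$).

If $t\le\kappa$, take $f=u_0$ and $q=t$, and use $\omega$ to choose $a$ so that $u_0+a$ has law $\varrho$. If $t>\kappa$, do the same for $\omega\le1/p$, but with $q=\kappa$. This accounts for the measure $p^{-1}((1-\kappa)\delta_{u_0}+\kappa\varrho)$, which is at most $\pi_x^\mu$. For $\omega>1/p$, take $q=0$ and $a=1$, and use $\omega$ to draw $f$ from the normalized remainder. Then (i) holds.

Put $\bar q(x):=\int q(x,\omega)\,d\omega$ and $G(s):=s\log_p(1/s)+ps/\kappa$. Since $p/\kappa\ge4$, the function $G$ is increasing and concave on $[0,1]$. If $t\le\kappa$, then $\bar q(x)=t$ and $H(\pi_x^\mu)\le t\log_p(1/t)+3t$. If $t>\kappa$, then $\bar q(x)=\kappa/p$ and $H(\pi^\mu_x)\le1$. In both cases $H(\pi_x^\mu)\le G(\bar q(x))$. By (\ref{Rokhlin}) and Jensen's inequality,
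\[
\Phi(\beta(d))=d\le h(\mu)\le G(\bar q).
\]
On the other hand, (\ref{Asympt}) shows that $G((1-\eta)b)<\Phi(b)$ for all small $b>0$. This proves (ii) when $\delta$ is small enough.
\end{proof}

For $B\ge0$, let $\Psi_B$ be the greatest convex minorant on $[0,1]$ of
\[
\psi_B(u):=\Phi(\beta(u)+B).
\]
Convex minorants play a similar role in the entropy bounds of Witsenhausen and Wyner \cite{WW}. Since $\psi_B$ is continuous and nondecreasing, $\Psi_B$ is nondecreasing and $\Psi_B(0)=\Phi(B)$. If $B\ge b_*$, then $\Psi_B\equiv1$. The case $T=\{0\}$ of the following theorem is therefore (\ref{MainB}).

\begin{thrm}\label{ThmB}
Let $p$ be prime and $\varepsilon>0$. There is a $\delta=\delta(p,\varepsilon)>0$ such that the following holds for all $n\ge1$ and $d_1,\dots,d_n\in(0,\delta]$. If $T,S_1,\dots,S_n$ are invariant sets with $\dim S_i\ge d_i$, then
\[
\dim(T+S_1+\dots+S_n)\ge\Psi_B(\dim T)-\varepsilon,\qquad B:=\sum_{i=1}^n\beta(d_i).
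\]
\end{thrm}

\begin{proof}
Choose $\eta\in(0,1)$ with $\eta+\Phi(p\eta)\le\varepsilon$, and let $\kappa_0$ and $K$ be given by Proposition \ref{Coupling}. Put $\kappa:=\min\{\kappa_0,\eta^2/K\}$, and let $\delta$ be given by Lemma \ref{Rare}. Let $\mu_0,\mu_1,\dots,\mu_n$ be invariant probabilities of maximal entropy on $T,S_1,\dots,S_n$. For $i\ge1$, let $f_i,a_i,q_i$ be the functions associated with $\mu_i$ in Lemma \ref{Rare}, and let $\nu_i$ be the product of $\mu_i$ and the uniform law on $[0,1]$. We divide the argument into three parts.

\medskip\noindent\emph{A joint backward orbit.}
We define a Markov chain whose state at time $k\ge0$ consists of $x_k^0\in\T$ and of the pairs $y_k^i=(x_k^i,\omega_k^i)\in\T\times[0,1]$, $1\le i\le n$. Let $(\F_k)$ be its filtration. At time $0$, the coordinates are independent, with laws $\mu_0,\nu_1,\dots,\nu_n$. Given $\F_k$, draw $(U_k,\xi_k^1,\dots,\xi_k^n)$ according to Proposition \ref{Coupling}, with the data $\pi^{\mu_0}_{x_k^0}$, $q_i(y_k^i)$ and $a_i(y_k^i)$. Then set
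\[
x_{k+1}^0:=\frac{x_k^0+U_k}{p},\qquad x_{k+1}^i:=\frac{x_k^i+f_i(y_k^i)+a_i(y_k^i)\xi_k^i}{p}\pmod 1,
\]
and take the $\omega_{k+1}^i$ uniform, independent of each other and of everything drawn so far.

The coupling does not alter the conditional law of any single coordinate. Thus, given $\F_k$, the law of $y_{k+1}^i$ is $P_i(y_k^i,\cdot)$ for a fixed kernel $P_i$, and $\nu_iP_i=\nu_i$ by Lemma \ref{Rare}(i). Consequently, at every time $k$, $y_k^i$ has law $\nu_i$, and likewise $x_k^0$ has law $\mu_0$. In particular, almost surely,
\[
s_k:=\sum_{i=0}^nx_k^i\in\Sigma:=T+S_1+\dots+S_n,\qquad\sigma s_{k+1}=s_k.
\]

\medskip\noindent\emph{The summands do not synchronize.}
We claim that, for all $k\ge0$ and all bounded Borel functions $F_i$,
\begin{equation}\label{VarAll}
\Var\Big(\sum_{i=1}^nF_i(y_k^i)\Big)\le K\sum_{i=1}^n\Var_{\nu_i}(F_i).
\end{equation}
For $k=0$, this follows from independence. Assume it at time $k$. Given $\F_k$ and $\xi_k=(\xi_k^i)_{i}$, the variables $F_i(y_{k+1}^i)$ are independent. Their conditional means have the form $c_i'+c_i\xi_k^i$, with $c_i$ and $c_i'$ measurable with respect to $\F_k$. We apply (\ref{VarOne}) to these means and add the variances conditional on $\F_k$ and $\xi_k$. Since $K\ge1$, this gives
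\[
\Var\Big(\sum_iF_i(y_{k+1}^i)\,\Big|\,\F_k\Big)\le K\sum_i\big(P_i(F_i^2)-(P_iF_i)^2\big)(y_k^i).
\]
The conditional mean of the sum is $\sum_iP_iF_i(y_k^i)$, to which the induction hypothesis applies. Therefore
\[
\Var\Big(\sum_iF_i(y_{k+1}^i)\Big)\le K\sum_i\Big(\int\big(P_i(F_i^2)-(P_iF_i)^2\big)\,d\nu_i+\Var_{\nu_i}(P_iF_i)\Big).
\]
By the invariance of $\nu_i$, the $i$th term on the right equals $\Var_{\nu_i}(F_i)$. This proves (\ref{VarAll}).

Now let $Q_k:=\sum_iq_i(y_k^i)$. Its mean $\bar Q$ does not depend on $k$, and $\bar Q\ge(1-\eta)B$ by Lemma \ref{Rare}(ii). As $0\le q_i\le\kappa$, (\ref{VarAll}) gives $\Var Q_k\le K\kappa\bar Q\le\eta^2\bar Q$. Put $B':=\min\{B,b_*\}$ and $\vartheta:=(1-\eta)B'/\bar Q\le1$. Then
\begin{equation}\label{Conc}
\E(B'-Q_k)_+\le\E|B'-\vartheta Q_k|\le\eta B'+\eta\vartheta\sqrt{\bar Q}\le\eta\big(b_*+\sqrt{b_*}\big)\le p\eta.
\end{equation}

\medskip\noindent\emph{The entropy of the digits of the sum.}
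Let $e_k$ be the first digit of $s_k$. Given $\F_k$, the digit $e_{k+1}$ is a translate in $\Z_p$ of $U_k+\sum_ia_i(y_k^i)\xi_k^i$. Write $H_k:=H(\pi^{\mu_0}_{x_k^0})$. By (\ref{Ent}),
\[
H(e_{k+1}\mid\F_k)\ge\E\,\Phi\big(\beta(H_k)+Q_k\big)-\eta.
\]
The monotonicity and subadditivity of $\Phi$ give
\[
\psi_B(H_k)=\Phi\big(\beta(H_k)+B'\big)\le\Phi\big(\beta(H_k)+Q_k\big)+\Phi\big((B'-Q_k)_+\big).
\]
By (\ref{Rokhlin}), $\E H_k=\dim T$. Applying Jensen's inequality to the convex function $\Psi_B$ and to the concave function $\Phi$, and using (\ref{Conc}), we obtain
\[
H(e_{k+1}\mid\F_k)\ge\Psi_B(\dim T)-\Phi(p\eta)-\eta\ge\Psi_B(\dim T)-\varepsilon.
\]
Finally, $(e_m,\dots,e_1)$ are the first $m$ digits of $s_m\in\Sigma$, so this vector takes at most $N_m(\Sigma)$ values almost surely. Since $e_1,\dots,e_k$ are $\F_k$-measurable, the chain rule yields
\[
\log_pN_m(\Sigma)\ge H(e_1,\dots,e_m)\ge\sum_{k=0}^{m-1}H(e_{k+1}\mid\F_k)\ge m\big(\Psi_B(\dim T)-\varepsilon\big).
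\]
The theorem now follows from (\ref{Box}).
\end{proof}

\begin{remk}\hfill
\begin{enumerate}
\item[(i)] For prime $p$, the theorem contains (\ref{LMP}). It suffices to apply it with $\min\{d_i,\delta\}$ in place of $d_i$.
\item[(ii)] Primality enters only in Lemma \ref{Drop}. For composite $p$, the rare changes of digit may all lie in a proper subgroup of $\Z/p\Z$, and we do not know whether Theorem \ref{ThmB} remains true.
\end{enumerate}
\end{remk}

\section{Optimality of the lower bound}\label{Optimality}

We now show that $\Psi_B$ cannot be improved at any point. The extremal set $T$ alternates between two levels of sparsity, on long blocks.

\begin{prop}\label{Sharp}
Let $p\ge2$, $D\in[0,1]$, $d_1,\dots,d_n\in(0,1)$, $B=\sum_i\beta(d_i)$ and $\varepsilon>0$. There are invariant sets with $\dim T\ge D$ and $\dim S_i=d_i$ such that
\[
\dim(T+S_1+\dots+S_n)\le\Psi_B(D)+\varepsilon.
\]
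\end{prop}

\begin{proof}
Since $\Psi_B(1)=1$, we may assume that $D<1$. By the continuity of $\psi_B$, there are $\theta,u_0,u_1\in[0,1]$ with
\[
D=\theta u_1+(1-\theta)u_0,\qquad\Psi_B(D)=\theta\psi_B(u_1)+(1-\theta)\psi_B(u_0).
\]
Choose $c_r>\beta(u_r)$ and $b_i>\beta(d_i)$ so close to these bounds that, with $b:=\sum b_i$,
\begin{equation}\label{Choice}
\theta\Phi(c_1+b)+(1-\theta)\Phi(c_0+b)<\Psi_B(D)+\varepsilon.
\end{equation}
Let $S_i$ be $b_i$-sparse of dimension $d_i$, and put $A:=S_1+\dots+S_n$ and $T:=S(\W(c_0,L),\W(c_1,L),\theta)$. By (\ref{DimBlock}) and (\ref{Words}), as $L\to\infty$,
\[
\dim T\to\theta\Phi(c_1)+(1-\theta)\Phi(c_0)>D.
\]
The last inequality is strict because some $u_r$ with positive weight is less than $1$. By (\ref{DigitSum}), there is a constant $C$, independent of $L$, such that
\[
N_L(E_r+A)\le(n+2)\,p^{L\Phi(c_r+b+C/L)},\qquad r=0,1.
\]
For large $L$, the result follows from (\ref{SumBlock}) and (\ref{Choice}).
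\end{proof}

For a sequence ${\bf d}=(d_i)_{i\ge1}$ in $(0,1)$, let $\mathcal D({\bf d})$ be the infimum of $\lim_n\dim(S_1+\dots+S_n)$ over all invariant sets with $\dim S_i=d_i$. The two theorems determine its worst case exactly.

\begin{cllry}
Let $p$ be prime and $0<B<\infty$. Then
\[
\sup\Big\{\mathcal D({\bf d}):\ \sum_i\beta(d_i)=B\Big\}=\Phi(B).
\]
For $B\ge(p-1)/2$, the supremum equals $1$ and is not attained.
\end{cllry}

\begin{proof}
Theorem \ref{ThmA} with $m=0$ gives $\mathcal D({\bf d})\le\Phi(B)$, and its last assertion gives $\mathcal D({\bf d})<1$. For the reverse bound, take a sequence with $\sum\beta(d_i)=B$ and all $d_i\le\delta(p,\varepsilon)$, and let $n\to\infty$ in (\ref{MainB}).
\end{proof}

\begin{exmpl}
For $p=2$, we have $\Phi(b)=-b\log_2b-(1-b)\log_2(1-b)$ when $b\le1/2$. Consider families of sets invariant under doubling, with $\max_id_i\to0$ and $\sum_id_i/|\log d_i|\to w$. The least possible dimension of their sum converges to $\Phi(w\log2)$. This limit equals $1$ precisely when $w\ge1/(2\log2)$.
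\end{exmpl}

\appendix
\section{Verification of the properties of $\Phi$}

For $\lambda\ge0$, let $Z(\lambda):=\sum_{j=0}^{p-1}p^{-\lambda j}$ and $\gamma_\lambda(j):=p^{-\lambda j}/Z(\lambda)$. The mean $m(\lambda)$ of $\gamma_\lambda$ is smooth, has negative derivative, and decreases from $b_*$ to $0$. Since relative entropy is nonnegative, every $\pi$ satisfies
\[
H(\pi)\le\log_pZ(\lambda)+\lambda\sum_jj\pi(j),
\]
with equality for $\pi=\gamma_\lambda$. Hence
\begin{equation}\label{Dual}
\Phi(b)=\inf_{\lambda\ge0}\{\log_pZ(\lambda)+\lambda b\},\qquad\Phi(m(\lambda))=H(\gamma_\lambda)=\log_pZ(\lambda)+\lambda m(\lambda).
\end{equation}
The first formula shows that $\Phi$ is concave and equals $1$ on $[b_*,\infty)$. Differentiating the second gives $\Phi'(m(\lambda))=\lambda$. As $\lambda\to\infty$, both $m(\lambda)$ and $\log Z(\lambda)$ are asymptotic to $p^{-\lambda}$. This gives the first relation in (\ref{Asympt}) and the continuity of $\Phi$ at $0$. The second relation follows by inversion.

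For (\ref{Words}), let $|w|$ denote the digit sum of a word $w$ of length $k$. Then
\[
|\W(b,k)|\le\sum_wp^{\lambda(bk-|w|)}=\big(Z(\lambda)p^{\lambda b}\big)^k,
\]
and the upper bound follows from (\ref{Dual}). Conversely, suppose that $m(\lambda)<b$, and fix $\varepsilon>0$. By the law of large numbers, with probability tending to $1$, a word with independent digits of law $\gamma_\lambda$ belongs to $\W(b,k)$ and has probability at most $p^{-k(H(\gamma_\lambda)-\varepsilon)}$. Thus $\liminf_kk^{-1}\log_p|\W(b,k)|\ge\Phi(m(\lambda))$. Letting $m(\lambda)$ increase to $\min\{b,b_*\}$ completes the verification.

\end{document}
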